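\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddb}{\mathrm i\partial\overline\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strong openness without monotonicity]{Multiplier submodule sheaves and strong openness without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
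We extend the strong openness theorem for Nakano semi-positive singular Hermitian metrics to sequences that converge in measure, with no order relation between the metrics and their limit. This gives a Demailly--Koll\'ar type semicontinuity theorem for vector bundles. The proof rests on an $L^2$ splitting theorem with optimal constants, valid in finite and infinite rank, which also gives the sharp modulus of continuity of the Bergman kernel as a function of the metric. For Griffiths semi-positive metrics $h$, the corresponding approximation property of $h(\det h)^\tau$ holds exactly when $\tau\ge1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multiplier ideal sheaves, strong openness and semicontinuity}

For a plurisubharmonic (psh) function $\varphi$, let $\mathcal I(\varphi)$ be the sheaf of holomorphic germs $F$ with $|F|^2e^{-\varphi}\in L^1_\loc$. Two classical results describe its behavior under convergence $\varphi_j\to\varphi$.

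\textbf{Strong openness}: if $\varphi_j$ increases to $\varphi$, then $\bigcup_j\mathcal I(\varphi_j)=\mathcal I(\varphi)$.

\textbf{Semicontinuity}: if $\varphi_j\to\varphi$ in $L^1_\loc$ and $e^{-\varphi}\in L^1_\loc$, then $e^{-\varphi_j}\to e^{-\varphi}$ in $L^1_\loc$.

The first is due to Guan--Zhou \cite{GZ}, and was refined to stability theorems by Hiep \cite{Hi14} and Guan--Li--Zhou \cite{GLZ}. The second is the theorem of Demailly--Koll\'ar \cite{DK}, combined with Berndtsson's openness theorem \cite{Be13}. It needs no order relation, but it concerns only the germ $F=1$.

For general germs and unordered weights, Chen \cite[Section 3]{Ch16} proved an approximation lemma, assuming that the functions $e^{-\varphi_j}$ have local integrable majorants outside a closed complete pluripolar set. He deduced the convergence of weighted Bergman kernels on bounded hyperconvex domains. For related work in rank one, see \cite{Hi17,Ch26,MX}.

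\subsection{Strong openness without monotonicity on vector bundles}

Let $h$ be a singular Hermitian metric on a holomorphic vector bundle. Its multiplier submodule sheaf $\E(h)$ consists of the holomorphic germs $F$ with $|F|_h^2\in L^1_\loc$. Lempert \cite{Le} proved strong openness for metrics that are increasing limits of smooth Nakano semi-positive ones. He allowed infinite rank under a finite generation hypothesis. A wider class of metrics was defined by Inayama \cite{In}, following Deng--Ning--Wang--Zhou \cite{DNWZ}. Since the questions about sheaves are local, we work on a trivial bundle over a domain $\Omega\subset\C^n$.

\begin{defi}
The metric $h$ is \emph{$L^2$ optimal} if, for every pseudoconvex open $U\subset\Omega$, every smooth strictly psh $\chi$ on $U$ and every smooth $\dbar$-closed bundle-valued $(0,1)$-form $f$ on $U$, there is a solution of $\dbar u=f$ with
\begin{equation}\label{eq:opt}
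\int_U|u|_h^2e^{-\chi}\le\int_U|f|^2_{h,\ddb\chi}\,e^{-\chi}
\end{equation}
whenever the right side is finite. It is \emph{Griffiths semi-positive} if $\log|\xi|_{h^*}^2$ is psh for every local holomorphic section $\xi$ of the dual bundle. It is \emph{Nakano semi-positive} if it has both properties.
\end{defi}

Our starting point is the following result of Liu--Xiao--Yang--Zhou.

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{LXYZ}}]
In finite rank, let $h_j$ be Nakano semi-positive and let $h$ be locally bounded below. If $h_j\ge h$ and $\log\det h_j\to\log\det h$ locally in measure, then $\sum_j\E(h_j)=\E(h)$.
\end{theorem}

These hypotheses imply that $h_j\to h$ locally in measure. The matrix inequality $h_j\ge h$, which is also assumed in the stability theorem of \cite{LXYZ}, is restrictive. It generally fails for translates of one metric and for the restrictions of a metric to the fibers of a family.

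$\bullet$ \textbf{Problem.} Can the hypothesis $h_j\ge h$ be removed?

The example $h_j=|z-1/j|^{-2}$, $F=z$ shows that the section must then be allowed to move with $j$. With this change the answer is yes.

\begin{thm}\label{thm:main}
Let $h_j$ be Nakano semi-positive singular Hermitian metrics on $\Omega\times\C^r$ which are locally uniformly bounded below and converge locally in measure to a singular Hermitian metric $h$. Then $h$ agrees almost everywhere with a Nakano semi-positive metric, and the following hold at each $o\in\Omega$.
\begin{enumerate}
\item If $\beta\ge0$ and $F\in\E(h(\det h)^\beta)_o$, there are holomorphic sections $F_j$ on a fixed neighborhood $U$ of $o$ such that
\[
F_j\to F\ \text{ uniformly on }U,\qquad |F_j|^2_{h_j}\to|F|_h^2\ \text{ in }L^{1+\beta}(U).
\]
Every $F\in\E(h)_o$ satisfies the hypothesis for some $\beta>0$.
\item If $\E(h_j)_o\subset\E(h)_o$ for all $j$, then $\E(h_j)_o=\E(h)_o$ for all large $j$.
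\item $\dim_\C\cO_o^r/\E(h_j)_o\le\dim_\C\cO_o^r/\E(h)_o$ for all large $j$.
\item If $\|h\|$ is integrable near $o$, then $h_j\to h$ in $L^p$ near $o$ for some $p>1$.
\end{enumerate}
\end{thm}

Part (2) contains the theorem quoted above, and part (4) is a Demailly--Koll\'ar theorem for vector bundles. In finite rank, the first assertion extends the solution of Lempert's problem in \cite{LXYZ} from increasing limits to limits in measure.

The methods of \cite{LXYZ} depend on $\det h$, and the case of infinite rank is left open there. We deduce Theorem \ref{thm:main} from a global statement in which any psh majorant can replace the determinant. From now on $V$ is a separable Hilbert space, of finite or infinite dimension. We write $A^2(\Omega,h)$ for the space of square integrable holomorphic sections and $K_h$ for its Bergman kernel on the diagonal.

\begin{thm}\label{thm:global}
Let $\Omega$ be pseudoconvex and let $h_j$ be $L^2$ optimal metrics on $\Omega\times V$ with $I\le h_j\le e^{-\psi_j}I$, where the $\psi_j$ are psh and bounded in $L^1_\loc$. Let $h$ be a metric such that $h_j^{-1}\xi\to h^{-1}\xi$ locally in measure for each $\xi\in V$. Then for every $F\in A^2(\Omega,h)$ there are $F_j\in A^2(\Omega,h_j)$ such that
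\[
h_j^{1/2}F_j\to h^{1/2}F\quad\text{and}\quad F_j\to F\qquad\text{in }L^2(\Omega,V).
\]
Moreover, $\langle K_{h_j}(z)\xi,\xi\rangle\to\langle K_h(z)\xi,\xi\rangle$ for all $z\in\Omega$ and $\xi\in V$.
\end{thm}

The main tool is the following splitting theorem.

\begin{thm}\label{thm:split}
Let $\Omega$ be pseudoconvex, let $h$ be an $L^2$ optimal metric on $\Omega\times V$, and let $\psi\le0$ be psh. Let $F$ be a holomorphic section whose germ lies in $\E(h)_x$ whenever $\psi(x)>-\infty$; this is automatic if $h\le e^{-\psi}I$. Then for every $t>0$ there is a holomorphic section $\widetilde F$ with
\begin{equation}\label{eq:split}
\Big(1+\frac1t\Big)\int_\Omega|\widetilde F|_h^2+(1+t)\int_\Omega|F-\widetilde F|_h^2\,e^{\psi}\le\int_\Omega|F|_h^2\min\{1,e^{\psi+t}\}.
\end{equation}
For each $t$, neither coefficient on the left can be increased.
\end{thm}

It also makes the convergence effective, uniformly in the metrics. Put
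\[
\delta(h,h')=\sup\Big\{\int_\Omega\|h^{-1}-h'^{-1}\|\,|f|^2\ :\ f\in\cO(\Omega),\ \int_\Omega|f|^2\le1\Big\}.
\]
This is at most $\sup\|h^{-1}-h'^{-1}\|$, and at most $\int_\Omega\|h^{-1}-h'^{-1}\|K_\Omega$, where $K_\Omega$ is the unweighted kernel.

\begin{thm}\label{thm:eff}
Let $\Omega$ be pseudoconvex, let $h\ge I$ be any metric on $\Omega\times V$, and let $h'$ be $L^2$ optimal with $I\le h'\le e^{-\psi}I$ for a psh function $\psi$. Put $\delta=\delta(h,h')$. For every $F\in A^2(\Omega,h)$ and $t>0$ there is a holomorphic $\widetilde F$ with
\begin{equation}\label{eq:eff}
\Big(1+\frac1t\Big)\int_\Omega|\widetilde F|_{h'}^2+(1+t)\int_\Omega|F-\widetilde F|_{h'}^2e^{\psi}\le(1+e^{2t}\delta)\int_\Omega|F|_h^2.
\end{equation}
Consequently $K_h\le K_{h'}+\omega(\delta)K_{h'e^\psi}$, where
\[
\omega(\delta):=\inf_{t>0}\Big(\frac1{1+t}+e^{2t}\delta\Big)=\frac{2+o(1)}{\log(1/\delta)}\qquad(\delta\to0).
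\]
In particular, $|K_{e^{-\varphi}}-K_{e^{-\varphi'}}|\le\omega(\delta)K_\Omega$ for all psh $\varphi,\varphi'\le0$. The logarithmic rate and the constant $2$ are optimal, even in this special case.
\end{thm}

To our knowledge, Theorems \ref{thm:split} and \ref{thm:eff} are new also in rank one. The closest estimates are Guan's sharp effectiveness theorem \cite{Gu}, which bounds the distance from $F$ to a multiplier ideal, and Takakura's sharp division theorem \cite{Ta}. The latter gives a splitting for line bundles with the same left side as \eqref{eq:split} and a different right side. For us it is essential that the weight on the right of \eqref{eq:split} does not exceed $h$.

Finally, we show that three natural extensions of these results are false.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $\tau\ge0$. Consider sequences as in Theorem \ref{thm:main}, but with $h_j$ only Griffiths semi-positive. The assertion that every germ of $\E(h(\det h)^\tau)_o$ is a uniform limit near $o$ of sections with germs in $\E(h_j(\det h_j)^\tau)_o$ holds in all dimensions and ranks if and only if $\tau\ge1$.
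\item For each $p\in(0,2)\setminus\{1\}$ there is a sequence as in Theorem \ref{thm:main} such that $\|h\|\in L^p_\loc$, but $\|h_j\|^p$ is not integrable near some points $o_j\to o$.
\item In infinite rank there are Nakano semi-positive metrics $h_1\ge h_2\ge\dots\ge h\ge I$ on a disc $U$ such that $h_j^{-1}\to h^{-1}$ strongly, but $\bigcup_jA^2(U,h_j)$ is not dense in $A^2(U,h)$.
\end{enumerate}
\end{thm}

Two ideas drive the positive results.

$\bullet$ If $h_j\le e^{-\psi_j}I$, the truncated metric $h_j\min\{1,e^{\psi_j+t}\}$ is bounded by $e^t$. Its integrals therefore converge by dominated convergence, with no order relation. The truncated metric need not be positively curved, and \eqref{eq:split} does not require it to be.

$\bullet$ Inequality \eqref{eq:split} comes from a tangent line to a concave function. We obtain the concavity from \eqref{eq:opt} by the second variation argument of Berndtsson \cite{Be09}. The use of convexity or concavity along sublevel sets to reach optimal constants goes back to Berndtsson--Lempert \cite{BL} and Guan \cite{Gu}. Our functional is chosen to stay finite when $F\notin A^2(\Omega,h)$.

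\subsection{Notation}

Integrals are taken with respect to Lebesgue measure, psh weights are not identically $-\infty$, and $\|\cdot\|$ is the operator norm. A metric $h$ on $\Omega\times V$ is given by a measurable family $h^{-1}$ of bounded nonnegative operators, injective almost everywhere, through
\begin{equation}\label{eq:dual}
|v|_h^2=\sup_{\xi\in V}\big(2\re\langle v,\xi\rangle-\langle h^{-1}\xi,\xi\rangle\big)\in[0,+\infty].
\end{equation}
All metrics are assumed locally bounded below, that is, $\|h^{-1}\|$ is locally bounded. In finite rank this is automatic for Griffiths semi-positive metrics. Thus $A^2(\Omega,h)$ is closed in $L^2(\Omega,h)$, and its kernel is defined by
\[
\langle K_h(z)\xi,\xi\rangle=\sup\Big\{|\langle F(z),\xi\rangle|^2:\ F\in A^2(\Omega,h),\ \int_\Omega|F|_h^2\le1\Big\}.
\]

\subsection{Organization}

Section 2 collects the facts we need. Theorem \ref{thm:split} is proved in Section 3, Theorems \ref{thm:global} and \ref{thm:main} in Section 4, and Theorem \ref{thm:eff} in Section 5. The examples in Section 6 prove Theorem \ref{thm:sharp}.

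\section{Preliminaries and useful results}

\subsection{Plurisubharmonic functions and holomorphic sections}

We use three standard facts; see \cite{De}.
\begin{itemize}
\item If $\psi(x)>-\infty$, then $e^{-\psi}$ is integrable near $x$ (Skoda). This justifies the word ``automatic'' in Theorem \ref{thm:split}.
\item On a pseudoconvex domain there is a holomorphic $g\not\equiv0$ with $|g|^2e^{-\psi}\in L^1_\loc$ (H\"ormander--Bombieri).
\item A sequence of nonpositive psh functions on a domain either tends to $-\infty$ locally uniformly or has a subsequence converging to a psh function in $L^1_\loc$ and almost everywhere.
\end{itemize}

\begin{lem}\label{lem:mean}
Let $R$ be holomorphic and $V$-valued, let $\psi\le0$ be psh, and let $B\Subset\Omega$ be a ball centered at $x$. Then
\[
|R(x)|^2\le\exp\Big(\frac1{|B|}\int_B|\psi|\Big)\cdot\frac1{|B|}\int_B|R|^2e^\psi.
\]
\end{lem}

\begin{proof}
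Apply the submean inequality to $\log|R|^2=\log(|R|^2e^\psi)+|\psi|$, and then Jensen's inequality to the first term.
\end{proof}

\begin{lem}\label{lem:montel}
A sequence of holomorphic sections $H_j$ bounded in $L^2_\loc(\Omega,V)$ has a subsequence converging weakly at every point to a holomorphic section $H$. Along this subsequence, $|H(x)|_h\le\liminf|H_j(x)|_{h_j}$ at every $x$ where $h_j^{-1}(x)\to h^{-1}(x)$ strongly.
\end{lem}

\begin{proof}
Take a subsequence converging weakly in $L^2_\loc$ and use the mean value formula. The inequality follows from \eqref{eq:dual}.
\end{proof}

\subsection{Griffiths and Nakano semi-positive singular Hermitian metrics}

The rank is finite in this subsection.

\begin{lem}[{\cite[Sections 2.2 and 2.3]{LXYZ}}]\label{lem:known}
\begin{enumerate}
\item If $h$ is Griffiths semi-positive, then $-\log\det h$ is psh and $h\det h$ is Nakano semi-positive.
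\item If $h$ is Nakano semi-positive and $\psi$ is psh, then $he^{-\psi}$ is Nakano semi-positive. So is every singular Hermitian metric that is an increasing limit of Nakano semi-positive ones.
\item A Griffiths semi-positive metric that is Nakano semi-positive outside a proper analytic subset is Nakano semi-positive.
\end{enumerate}
\end{lem}

The second assertion of (1) is the singular version \cite{In} of the Demailly--Skoda theorem \cite{DS}. Note also that $h\ge I$ implies $h\le(\det h)I$.

\begin{lem}\label{lem:modify}
Suppose that $|\xi|^2_{h^*}$ agrees almost everywhere with a psh function for every local holomorphic section $\xi$ of the dual bundle. Then $h$ agrees almost everywhere with a Griffiths semi-positive metric.
\end{lem}

\begin{proof}
The averages of a psh function over shrinking balls converge to its value at the center. By polarization, the averages of $h^*$ converge everywhere to a Hermitian form $\hat h^*$, equal to $h^*$ almost everywhere. Since $h^*$ is locally bounded and $\xi$ is continuous, $|\xi|^2_{\hat h^*}$ is the limit of the averages of $|\xi|^2_{h^*}$, so it is psh. Applying this to $e^g\xi$ for all holomorphic $g$ shows that its logarithm is psh.
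\end{proof}

\section{An optimal $L^2$ splitting theorem}

\begin{proof}[Proof of Theorem \ref{thm:split}]
We may assume that the right side of \eqref{eq:split} is finite. If $\psi\equiv0$, take $\widetilde F=tF/(1+t)$. Otherwise $\psi<0$ by the maximum principle.

In the first two steps, $U\Subset\Omega$ is pseudoconvex and $s$ is a smooth function near $\overline U$ such that $-s$ is psh. We fix $y=e^{-\Lambda}$, where $\Lambda:\R\to\R$ is smooth, convex, nonincreasing and zero on some interval $[k,\infty)$. Integrals are over $U$, and pointwise norms and inner products are those of $h$.

\medskip\noindent\textbf{Step One: A consequence of the optimal $L^2$ estimate.}

Let $R$ be holomorphic on $U$ and square integrable on $\{s\le k\}$. Then $v=-\Lambda'(s)R$ is smooth and lies in $L^2(U,h)$. Let $P$ be its orthogonal projection onto $A^2(U,h)$ with respect to the weight $y(s)$. Thus
\begin{equation}\label{eq:P}
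\int\langle y(s)P-y'(s)R,\,W\rangle=0\qquad\text{for all }W\in A^2(U,h).
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\int y''(s)|R|^2\le\int y(s)|P|^2.
\end{equation}
Since $\Lambda'\le0$ and $\ddb s\le0$, the function $\chi=\Lambda(s)+\varepsilon|z|^2$ is strictly psh and satisfies $\ddb\chi\ge\Lambda''(s)\,\mathrm i\partial s\wedge\dbar s$. As $\dbar v=-\Lambda''(s)R\,\dbar s$, we get $|\dbar v|^2_{h,\ddb\chi}\le\Lambda''(s)|R|^2$. Solve $\dbar u=\dbar v$ with the estimate \eqref{eq:opt}. Then $v-u\in A^2(U,h)$, and letting $\varepsilon\to0$ gives
\[
\int y(s)|v|^2-\int y(s)|P|^2=\int y(s)|v-P|^2\le\int y(s)\Lambda''(s)|R|^2.
\]
This is \eqref{eq:second}, because $y''=((\Lambda')^2-\Lambda'')y$.

\medskip\noindent\textbf{Step Two: A concave function.}

Assume that $F$ is square integrable on $U\cap\{s\le k+t\}$. Write $y_\sigma,y'_\sigma,y''_\sigma$ for $y,y',y''$ evaluated at $s-\sigma$. For $\sigma\le t$ define
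\[
m(\sigma)=\min_{H\in A^2(U,h)}\Big(\int(y_\sigma-y_t)|F-H|^2+\int y_t|H|^2\Big).
\]
The function $y_\sigma-y_t$ vanishes outside $\{s\le k+t\}$, so $m$ is finite, and $m(t)=0$. The minimizer $H_\sigma$ is determined by
\begin{equation}\label{eq:EL}
\int\langle y_\sigma H_\sigma-(y_\sigma-y_t)F,\,W\rangle=0\qquad\text{for all }W\in A^2(U,h).
\end{equation}
The map $\sigma\mapsto y_\sigma$ is smooth into $L^\infty(U)$, and each $y_\sigma$ has a positive lower bound. Hence \eqref{eq:EL} is an invertible linear equation depending smoothly on $\sigma$, and $H_\sigma$ is smooth in $\sigma$.

Put $R_\sigma=F-H_\sigma$. Differentiating \eqref{eq:EL} gives $\int\langle y_\sigma\dot H_\sigma+y_\sigma'R_\sigma,W\rangle=0$. By \eqref{eq:P}, $P_\sigma:=-\dot H_\sigma$ is the projection of Step One for the data $s-\sigma$ and $R_\sigma$. Since $H_\sigma$ is a minimizer,
\[
m'(\sigma)=-\int y'_\sigma|R_\sigma|^2.
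\]
Differentiating again and using \eqref{eq:P} and \eqref{eq:second}, we find
\[
m''(\sigma)=\int y''_\sigma|R_\sigma|^2-2\re\int y'_\sigma\langle R_\sigma,P_\sigma\rangle=\int y''_\sigma|R_\sigma|^2-2\int y_\sigma|P_\sigma|^2\le0.
\]
Therefore $0=m(t)\le m(0)+tm'(0)$. By \eqref{eq:EL}, $m(0)=\int(y_0-y_t)|F|^2-\int y_0|H_0|^2$. So $H=H_0$ satisfies
\begin{equation}\label{eq:tangent}
\int_Uy(s)|H|^2+t\int_Uy'(s)|F-H|^2\le\int_U\big(y(s)-y(s-t)\big)|F|^2.
\end{equation}

\medskip\noindent\textbf{Step Three: Passing to the limit.}

Choose smooth psh functions $\psi_\nu<0$ decreasing to $\psi$ near $\overline U$. The set $Z$ of points $x$ with $F_x\notin\E(h)_x$ is closed and contained in $\{\psi=-\infty\}$. The compact sets $L_\nu=\overline U\cap\{\psi_\nu\ge-k-t\}$ decrease, and their intersection misses $Z$. Hence some $L_{\nu_0}$ misses $Z$, and $|F|_h^2$ is integrable on $L_{\nu_0}$.

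Step Two thus applies to $s=-\psi_\nu$ for $\nu\ge\nu_0$. The right sides of \eqref{eq:tangent} converge by dominated convergence. The sections $H$ are bounded in $L^2(U)$, since $y(s)\ge y(0)>0$. By Lemma \ref{lem:montel} and Fatou's lemma, \eqref{eq:tangent} holds with $s=-\psi$ and some holomorphic $H$ on $U$.

Now let $g(x)=1/(e^x-1)$ for $x>0$. For $k\ge3$ choose a smooth nonincreasing $g_k\ge0$ on $\R$ such that $g_k\le g$ on $(0,\infty)$, $g_k=g$ on $[1/k,k-1]$, and $g_k=0$ on $[k,\infty)$. The functions $Y_k(x)=\exp(-\int_x^\infty g_k)$ are admissible choices of $y$. They satisfy
\[
(1-e^{-x})_+\le Y_k(x)\le1,\qquad Y_k(x)\to(1-e^{-x})_+\ \text{ on }\R,\qquad Y_k'(x)\to e^{-x}\ \text{ on }(0,\infty).
\]
Apply \eqref{eq:tangent} with $y=Y_k$ and $s=-\psi$ on a pseudoconvex exhaustion $U_k$ of $\Omega$. The weight on the right is at most $\min\{1,e^{\psi+t}\}$, and $1-e^\psi$ has a positive lower bound on each compact set. The same limiting argument gives a holomorphic $H$ on $\Omega$ with
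\begin{equation}\label{eq:limit}
\int_\Omega(1-e^\psi)|H|_h^2+t\int_\Omega e^\psi|F-H|_h^2\le\int_\Omega\big(\min\{1,e^{\psi+t}\}-e^\psi\big)|F|_h^2.
\end{equation}
Set $\widetilde F=tH/(1+t)$. Expanding the squares, we have almost everywhere
\[
\Big(1+\frac1t\Big)|\widetilde F|_h^2+(1+t)e^\psi|F-\widetilde F|_h^2=\frac t{1+t}(1-e^\psi)|H|_h^2+te^\psi|F-H|_h^2+e^\psi|F|_h^2.
\]
Together with \eqref{eq:limit}, this proves \eqref{eq:split}.

\medskip\noindent\textbf{Step Four: Optimality.}

On the unit disc take $h=|z|^{-2}$, $\psi=\log|z|^2$ and $F=1$. The right side of \eqref{eq:split} is $\pi(1+t)$. Every $\widetilde F\in A^2(\Omega,h)$ vanishes at $0$, so $\int|1-\widetilde F|^2\ge\pi$. Thus the coefficient $1+t$ is optimal.

Next take $h=1$, $\psi=0$ and $F=1$. The minimum of $a|\widetilde F|^2+(1+t)|1-\widetilde F|^2$ is $a(1+t)/(a+1+t)$, which exceeds $1$ when $a>1+1/t$.
\end{proof}

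\section{Strong openness and stability without monotonicity}

\subsection{Convergence of Bergman spaces}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We show that the $L^2$ distance from $h^{1/2}F$ to $h_j^{1/2}A^2(\Omega,h_j)$ tends to zero. It suffices to do this along a subsequence of any given subsequence. Since $V$ is separable and $\|h_j^{-1}\|\le1$, we may assume that $h_j^{-1}\to h^{-1}$ strongly almost everywhere, and that $\psi_j$ converges almost everywhere to a psh function. Then $h\ge I$. At almost every point the operators $h_j$ are uniformly bounded, so $h_j\to h$ and $h_j^{1/2}\to h^{1/2}$ strongly.

For fixed $t$ we have
\[
|F|^2_{h_j}\min\{1,e^{\psi_j+t}\}\le e^t|F|^2\le e^t|F|_h^2,
\]
and the left side converges almost everywhere to a function not exceeding $|F|_h^2$. By dominated convergence, we can let $t_j\to\infty$ so slowly that
\[
\limsup_j\int_\Omega|F|^2_{h_j}\min\{1,e^{\psi_j+t_j}\}\le\int_\Omega|F|_h^2.
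\]
Theorem \ref{thm:split} then gives holomorphic sections $F_j$ with
\[
\limsup_j\int_\Omega|F_j|^2_{h_j}\le\int_\Omega|F|_h^2,\qquad\int_\Omega|F-F_j|^2e^{\psi_j}\to0.
\]
By Lemma \ref{lem:mean}, $F_j\to F$ locally uniformly. Hence $h_j^{1/2}F_j\to h^{1/2}F$ almost everywhere, and the bound on the norms upgrades this to convergence in $L^2$. Applying the contractions $h_j^{-1/2}$ gives $F_j\to F$ in $L^2$.

This approximation shows that $\liminf\langle K_{h_j}(z)\xi,\xi\rangle\ge\langle K_h(z)\xi,\xi\rangle$. For the opposite bound on the upper limit, apply Lemma \ref{lem:montel} and Fatou's lemma to extremal sections.
\end{proof}

\subsection{Convergence of multiplier submodule sheaves}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\mbox{}

\noindent\textbf{Step One: Approximation of germs.}

On a small ball around $o$, multiply the metrics by a common constant so that $h_j\ge I$. The psh functions $\varphi_j=-\log\det h_j\le0$ converge in measure to $\varphi=-\log\det h$, which is finite almost everywhere. Hence they are bounded in $L^1_\loc$. By Lemma \ref{lem:known}, Theorem \ref{thm:global} applies to $h_je^{-\beta\varphi_j}$ with $\psi_j=(1+\beta)\varphi_j$.

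For $F\in\E(he^{-\beta\varphi})_o$ we obtain, on a smaller ball $U$, sections $F_j\to F$ uniformly such that $|F_j|^2_{h_j}e^{-\beta\varphi_j}$ converges in $L^1(U)$. Since
\[
\big(|F_j|^2_{h_j}\big)^{1+\beta}\le|F_j|^{2\beta}\,|F_j|^2_{h_j}e^{-\beta\varphi_j},
\]
Vitali's theorem gives the convergence in (1).

Suppose that $\|h\|e^{-\beta\varphi}$ is integrable near $o$. Approximating the standard frame, we get holomorphic matrices $S_j\to I$ uniformly such that $e^{-\beta\varphi_j/2}h_j^{1/2}S_j$ converges in $L^2(U)$. Then so does $e^{-\beta\varphi_j/2}h_j^{1/2}$. As $\|h_j\|^{1+\beta}\le\|h_j\|e^{-\beta\varphi_j}$, we conclude that
\begin{equation}\label{eq:DK}
\|h\|e^{-\beta\varphi}\in L^1\text{ near }o\quad\Longrightarrow\quad h_j\to h\ \text{ in }L^{1+\beta}\text{ near }o.
\end{equation}

\medskip\noindent\textbf{Step Two: Proof of (2) and (3).}

As in earlier proofs of strong openness, we conclude with a Noetherian argument. Let $\m$ be the maximal ideal of $\cO_o$, and put $M=\E(h)_o$ and $M_j=\E(h_j)_o$.

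Suppose that $M_j\subset M$. By the Artin--Rees lemma, $M\cap\m^N\cO_o^r\subset\m M$ for some $N$. Thus the class of a germ in $M/\m M$ is a linear function of a finite jet. Approximate a finite set of generators of $M$ as in Step One. For large $j$ the approximants span $M/\m M$, so $M_j=M$ by Nakayama's lemma.

For (3) we may assume that $d=\dim\cO_o^r/M$ is finite. By Step One, the image of $M_j$ in $\cO_o^r/\m^{d+1}\cO_o^r$ has codimension at most $d$ for large $j$. So two consecutive modules in the chain $M_j+\m^k\cO_o^r$, $0\le k\le d+1$, coincide. Nakayama's lemma gives $\m^d\cO_o^r\subset M_j$, and hence $\dim\cO_o^r/M_j\le d$.

\medskip\noindent\textbf{Step Three: Positivity of the limit.}

The dual metrics are locally uniformly bounded, so they converge in $L^1_\loc$. By Lemma \ref{lem:modify} we may assume that $h$ is Griffiths semi-positive. For $L^2$ optimality we follow the scheme of \cite[Section 2.3]{LXYZ}, with \eqref{eq:DK} in place of the order relation.

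Let $U,\chi,f$ be as in \eqref{eq:opt}, with $U$ connected, and write $f=\dbar v$ with $v$ smooth. Choose a holomorphic $g\not\equiv0$ on $U$ with $|g|^2e^{-\varphi}\in L^1_\loc$. Exhaust $U\setminus\{g=0\}$ by relatively compact pseudoconvex open sets $U_k$. Since $\|h\|\le Ce^{-\varphi}$ locally, \eqref{eq:DK} with $\beta=0$ shows that $h_j\to h$ in $L^1(U_k)$. Therefore \eqref{eq:opt} for $h_j$ gives holomorphic sections $H_{j,k}$ on $U_k$ with
\[
\limsup_j\int_{U_k}|v-H_{j,k}|^2_{h_j}e^{-\chi}\le\int_U|f|^2_{h,\ddb\chi}e^{-\chi}.
\]
Let $j\to\infty$ and then $k\to\infty$ along subsequences, using Lemma \ref{lem:montel} and Fatou's lemma. We get a holomorphic $H$ on $U\setminus\{g=0\}$ such that $u=v-H$ satisfies \eqref{eq:opt}. As $H$ is locally square integrable on $U$, it extends across $\{g=0\}$. Thus $h$ is Nakano semi-positive.

Finally, apply (2) to the sequence $he^{-\varphi/k}\to h$ near $o$. It gives $\E(he^{-\beta\varphi})_o=\E(h)_o$ for some $\beta>0$. This completes (1), and (4) follows from \eqref{eq:DK}.
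\end{proof}

\section{Effectiveness result}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Put $\theta=\min\{1,e^{\psi+t}\}$ and $\xi=\theta h'F$, so that $|\xi|\le e^t|F|$. By \eqref{eq:dual},
\[
\theta|F|^2_{h'}\le(2\theta-\theta^2)|F|^2_{h'}=2\re\langle F,\xi\rangle-\langle h'^{-1}\xi,\xi\rangle\le|F|_h^2+e^{2t}\|h^{-1}-h'^{-1}\|\,|F|^2.
\]
Integrate, apply the definition of $\delta$ to each component of $F$, and use $h\ge I$. Theorem \ref{thm:split} for $h'$ now gives \eqref{eq:eff}.

Evaluate $F=\widetilde F+(F-\widetilde F)$ at a point. The Cauchy--Schwarz inequality and $K_{h'}\le K_{h'e^\psi}$ give
\[
K_h\le(1+e^{2t}\delta)\frac{tK_{h'}+K_{h'e^\psi}}{1+t}\le K_{h'}+\Big(\frac1{1+t}+e^{2t}\delta\Big)K_{h'e^\psi}.
\]
With $L=\log(1/\delta)$, the choice $t=L/2-\log L$ shows that $\omega(\delta)\le(2+o(1))/L$. In rank one take $\psi=\varphi'$, so that $h'e^\psi=1$, and then exchange the two weights.

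For optimality, let $\Omega$ be the unit disc, $\varphi'=\log|z|^2$ and $\varphi=\max\{\varphi',-T\}$. Then
\[
K_{e^{-\varphi}}(0)-K_{e^{-\varphi'}}(0)=\frac1{\pi(1+T)}=\frac{K_\Omega(0)}{1+T}.
\]
The function $e^\varphi-e^{\varphi'}=(e^{-T}-|z|^2)_+$ is radially decreasing, so the supremum defining $\delta$ is attained at a constant. Hence $\delta=e^{-2T}/2$ and $1/(1+T)=(2+o(1))/\log(1/\delta)$.
\end{proof}

\section{Examples}

In the first two subsections the metrics depend on a small parameter $\lambda\in\C$. They are locally uniformly bounded below, and $h_\lambda\to h_0$ almost everywhere.

\subsection{Griffiths semi-positive metrics}

Theorem \ref{thm:main}(4) already fails for Griffiths semi-positive metrics of rank two in dimension two.

\begin{exa}
On $\C^2\times\C^2$ define
\[
|\xi|^2_{h_\lambda^*}=|z_1\xi_1-\lambda\xi_2|^2+|z_1\xi_2|^2+|z_2|^4|\xi|^2.
\]
This is a sum of squared moduli of holomorphic linear forms, so $h_\lambda$ is Griffiths semi-positive. The metric $h_0=(|z_1|^2+|z_2|^4)^{-1}I$ is locally integrable. For $\lambda\ne0$, testing against $\xi=(1,z_1/\lambda)$ gives $|(1,0)|^2_{h_\lambda}\ge c_\lambda|z|^{-4}$ near $0$, which is not integrable.
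\end{exa}

If $\tau\ge1$, then $h_j(\det h_j)^\tau$ is Nakano semi-positive by Lemma \ref{lem:known}, and Theorem \ref{thm:main} applies. The next example proves the other half of Theorem \ref{thm:sharp}(1).

\begin{exa}
Fix $0\le\tau<1$. On $\C^3$ put $w=(z_1^3,z_2^3,z_3^3)$ and $\mu=(z_1z_2z_3)^2$. Over $\C^3\setminus\{0\}$ consider the rank three bundle and metric
\[
S_\lambda=\Big\{(v,c)\in\C^3\times\C:\ \sum_iw_iv_i+\lambda\mu c=0\Big\},\qquad|(v,c)|_k^2=\frac{|v|^2}{|w|^2}+|c|^2.
\]
The bundle $S_0$ is the orthogonal sum of a flat line bundle and the quotient of the flat bundle $\C^3$ under the cross product $x\mapsto w\times x$. Hence it is Griffiths semi-positive. The data are invariant under $(z,v,c)\mapsto(\zeta z,\zeta^3v,c)$ for $\zeta\in\C^*$, so they descend to a smooth family of Hermitian bundles on $\mathbb P^2$. By compactness, there is $C$ such that $k|z|^{-2C|\lambda|}$ is Griffiths semi-positive on $S_\lambda$ for $|\lambda|\le1$.

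The holomorphic map $\pi(v,c)=(v_2,v_3,c)$ from $S_\lambda$ to the trivial bundle $\C^3$ is an isomorphism over $\{z_1\ne0\}$. On the unit ball define
\[
|\pi(v,c)|^2_{h_\lambda}=|(v,c)|_k^2\,|z|^{-2C|\lambda|}|z_1|^{-2a},\qquad a=\frac{3(1-\tau)}{1+3\tau}>0.
\]
Then $h_\lambda\ge I$. The dual metric is $|\xi\circ\pi|^2_{k^*}|z|^{2C|\lambda|}|z_1|^{2a}$, which is Griffiths semi-negative away from $0$ and extends continuously to $0$. So $h_\lambda$ is Griffiths semi-positive.

In the coordinates $(v_2,v_3,c)$ we have
\[
\det k=|w|^{-2}|z_1|^{-6}\big(1+|\lambda\mu|^2|w|^{-4}\big).
\]
Hence $H_\lambda=h_\lambda(\det h_\lambda)^\tau$ satisfies $H_\lambda\ge|z_1|^{-6}k$ and $H_0=|w|^{-2\tau}|z_1|^{-6}k$. The section $F=(0,0,z_1^3)$ has $|F|^2_{H_0}=|w|^{-2\tau}\asymp|z|^{-6\tau}$, so $F\in\E(H_0)_0$.

Now let $\lambda\ne0$ and $\widetilde F\in\E(H_\lambda)_0$. Then $(v,c)=z_1^{-3}\pi^{-1}\widetilde F$ is square integrable near $0$, so it extends holomorphically across $\{z_1=0\}$. Comparing coefficients of the monomial $\mu$ in $\sum w_iv_i+\lambda\mu c=0$ gives $c(0)=0$. Thus the coefficient of $z_1^3$ in the last component of $\widetilde F$ vanishes, and $F$ is not a limit of such sections.
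\end{exa}

\subsection{Other exponents}

For line bundles, semicontinuity in $L^1$ implies semicontinuity in every $L^p$, since $h^p$ is again semi-positive. The following examples prove Theorem \ref{thm:sharp}(2). In both, the metrics are flat outside a hypersurface and have locally bounded duals. Bounded psh functions extend across hypersurfaces, so Lemmas \ref{lem:modify} and \ref{lem:known}(3) show that the metrics extend as Nakano semi-positive metrics.

\begin{exa}
Let $0<p<1$ and $\gamma=\max\{0,1/p-2\}$, so that $p(1+\gamma)<1\le p(2+\gamma)$. On $\C\times\C^2$ put
\[
|\xi|^2_{h_\lambda^*}=|z|^{2\gamma}\big(|z\xi_1-\lambda\xi_2|^2+|z\xi_2|^2\big).
\]
Then $\|h_0\|=|z|^{-2(1+\gamma)}\in L^p_\loc$. For $\lambda\ne0$, testing against $(1,z/\lambda)$ gives $\|h_\lambda\|\ge c_\lambda|z|^{-2(2+\gamma)}$ near $0$, so $\|h_\lambda\|^p$ is not integrable there.
\end{exa}

\begin{exa}
Let $1<p<2$. The geometry here is Pinkham's smoothing of the cone over the rational normal quartic by sections of the Veronese cone \cite{Pi}. The quadrics
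\[
x_1^2+2x_2x_3,\qquad x_2^2+2x_1x_3,\qquad x_3^2
\]
vanish simultaneously only at $0$. Any basis $q=(q_0,q_1,q_2)$ of their span defines a finite map $\C^3\to\C^3$ of degree eight, whose Jacobian $J$ is a constant multiple of $x_3(x_1x_2-x_3^2)$. Let $\Gamma\subset\mathbb P^2$ be the reduced curve $\{Jx_2(x_2-x_3)=0\}$. By Bertini's theorem, choose $q_0$ so that the conic $\{q_0=0\}$ is smooth and meets $\Gamma$ transversally at smooth points.

The ring $\C[x]$ is free over $\C[q]$, with homogeneous generators of degrees $0,1,1,1,2,2,2,3$. Its odd part therefore has a basis $e_1,\dots,e_4$ consisting of $x_1,x_2,x_3$ and a cubic. Choose $\varepsilon>0$ so small that $\gamma_1=2-p+\varepsilon$ and $\gamma_2=2-p-2\varepsilon$ lie in $(0,1)$. For $v\in\C^4$ and $Z\in\C^3$ put
\[
|v|^2_{h(Z)}=\sum_{q(x)=Z}\frac{|\sum_iv_ie_i(x)|^2}{|J(x)|^2}\,\big(|x_2|^{\gamma_1}|x_2-x_3|^{\gamma_2}\big)^{-2/p}.
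\]
Let $\Sigma$ be the image under $q$ of the cone over $\Gamma$. Outside $\Sigma$ the fiber consists of four pairs $\pm x$, and evaluation at these pairs splits $h$ locally into four flat line bundles. By duality for complete intersections \cite{SS}, there are polynomials $e_l^\vee$ with $\sum_{q(x)=Z}e_i(x)e_l^\vee(x)/J(x)=\delta_{il}$. Hence $h$ is locally bounded below. No plane $\{Z_0=\lambda\}$ lies in $\Sigma$, and we let $h_\lambda$ be the restriction of $h$ to this plane.

Let $\rho$ be the residue form on $Y_\lambda=\{q_0=\lambda\}$, defined by $dq_0\wedge\rho=dx_1\wedge dx_2\wedge dx_3$. Then $dq_1\wedge dq_2=J\rho$ on $Y_\lambda$. So the local integrability of $(\tr h_\lambda)^p$ is equivalent to the local finiteness on $Y_\lambda$ of the measure
\[
|x|^{2p}\,|J|^{-2(p-1)}\,|x_2|^{-2\gamma_1}\,|x_2-x_3|^{-2\gamma_2}\,|\rho|^2.
\]

On the cone $Y_0$, the dilation $x\mapsto\zeta x$ multiplies this measure by $|\zeta|^{2\varepsilon}$, because
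\[
p-3(p-1)-\gamma_1-\gamma_2+1=\varepsilon.
\]
Away from the vertex its poles lie on distinct lines, with exponents $p-1,\gamma_1,\gamma_2<1$. Thus $\|h_0\|\in L^p_\loc$.

The point $[1:0:0]$ is singular on $\Gamma$, so $q_0$ does not vanish there. For $\lambda\ne0$, the map $Y_\lambda\to\mathbb P^2$ is therefore a local isomorphism over this point. In the chart $x_1=1$, the set $\{\eta/2<|x_3|<\eta,\ |x_2|<\eta^2\}$ has volume comparable to $\eta^6$. On it the density is at least $c_\lambda\eta^{-6}$, because
\[
3(p-1)+2\gamma_1+\gamma_2=3.
\]
Summing over dyadic $\eta$ shows that $\|h_\lambda\|^p$ is not integrable near the image point in $\C^2$. That point tends to $0$ with $\lambda$.
\end{exa}

\begin{rem}
Suppose that $p$ is a positive integer and that each $h_j$ in Theorem \ref{thm:main} is an increasing limit of smooth Nakano semi-positive metrics. Then $h_j^{\otimes p}$ is Nakano semi-positive by Lemma \ref{lem:known}(2). Since $\|h_j^{\otimes p}\|=\|h_j\|^p$, Theorem \ref{thm:main}(4) shows that $\|h\|\in L^p_\loc$ implies $h_j\to h$ in $L^p_\loc$. We do not decide whether this implication holds for non-integer $p>2$, or for integer $p\ge2$ without the approximation hypothesis.
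\end{rem}

\subsection{Hilbert bundles without a plurisubharmonic majorant}

The last example proves Theorem \ref{thm:sharp}(3). It shows that the majorants $e^{-\psi_j}$ in Theorem \ref{thm:global} cannot be omitted, even for decreasing sequences.

\begin{exa}
Let $V$ be the space of sequences $a=\sum_{k\in\mathbb Z}a_ke_k$ with $|a|_V^2=\sum|a_k|^2/(1+|k|)<\infty$, and let $Ne_k=e_{k+1}$. For $|z|\ne1$ the operator $z-N$ is invertible on both $V$ and $\ell^2(\mathbb Z)$. On $U=\{|z-1|<1/2\}$ put
\[
|v|_h^2=|(z-N)^{-1}v|_V^2,\qquad|v|^2_{h_j}=|v|_h^2+\frac1j|(z-N)^{-1}v|^2_{\ell^2}.
\]
Then $h^{-1}=(z-N)(z-N)^*$ and $h_j^{-1}=(z-N)D_j(z-N)^*$, where the diagonal operators $D_j$ increase strongly to $I$. After multiplication by a common constant, all these metrics are at least $I$.

They are Griffiths semi-positive, since the dual norms of holomorphic sections are norms of holomorphic maps. To check \eqref{eq:opt}, solve $\dbar u'=(z-N)^{-1}f$ componentwise by H\"ormander's theorem, and put $u=(z-N)u'$. There is no compatibility condition in dimension one.

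For the constant section $e_0$ we have
\[
(z-N)^{-1}e_0=\sum_{k\ge0}z^{-k-1}e_k\quad(|z|>1),\qquad(z-N)^{-1}e_0=-\sum_{k\ge1}z^{k-1}e_{-k}\quad(|z|<1).
\]
Hence $\int_U|e_0|_h^2\le C\sum_{k\ge0}(1+k)^{-2}<\infty$. The components of $(z-N)^{-1}e_0$ jump across the unit circle.

Now let $F\in A^2(U,h_j)$. Identify $\ell^2(\mathbb Z)$ with $L^2(\{|\zeta|=1\})$, so that $N$ is multiplication by $\zeta$. Then $F\in A^2(U)\otimes L^2(\{|\zeta|=1\})$. By Fubini's theorem, for almost every $\zeta$ the meromorphic function $F(z,\zeta)/(z-\zeta)$ is square integrable on $U$, hence holomorphic. So $(z-N)^{-1}F$ has holomorphic components on $U$. This condition is closed in $A^2(U,h)$, and $e_0$ does not satisfy it.
\end{exa}

\end{document}
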